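\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathfrak U}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
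\newcommand{\gl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\act}{act}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Harish-Chandra isomorphism in arbitrary type]{The Harish-Chandra isomorphism\\ for symmetric superpairs of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harish-Chandra isomorphism, invariant differential operator, symmetric superspace, Iwasawa decomposition}
\subjclass[2020]{Primary 17B20. Secondary 17B35, 58A50}

\begin{abstract}
We establish the Harish-Chandra isomorphism for all reductive symmetric superpairs, without assuming that they are strongly reductive or admit an Iwasawa decomposition. Invariant differential operators correspond to polynomials with values in a finite-dimensional supercommutative algebra, and we determine the image by one explicit condition for each restricted root. This extends results of Alldridge and of Reif, Sahi, Serganova and Sherman.
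\end{abstract}

\maketitle

\section{Introduction}

A symmetric superspace is the quotient $X=G/K$ of a Lie supergroup by the fixed points of an involution. Examples are the Grassmannians of super-vector spaces and the targets of many supersymmetric $\sigma$-models. Harmonic analysis on $X$ begins with the algebra $D(X)^G$ of invariant differential operators. In the classical case, Harish-Chandra \cite{HC} identified it with the Weyl invariants on a Cartan subspace $\fa$.

The known graded versions of his theorem assume that the pair is of \emph{even type}, or equivalently, has an Iwasawa decomposition $\fg=\fk\oplus\fa\oplus\fn$. This is a serious restriction. It excludes, for example, the Grassmannian of $r|s$-planes in $\C^{m|n}$ whenever $(m-2r)(n-2s)<0$. The purpose of this paper is to remove it.

Some notation is needed for the statement. Let $(\fg,\fk,\theta)$ be a reductive symmetric superpair (Definition \ref{def:red}), with $\fg=\fk\oplus\fp$. Let $\fa\subset\fp_0$ be a Cartan subspace of $(\fg_0,\fk_0)$. Its centraliser is $\fm\oplus\fa\oplus\fq$, where $\fm\subset\fk$ and $\fq\subset\fp_1$, and even type means that $\fq=0$. With $\fl=\fm_0\oplus\fq$, the algebra
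\[
R=\bigl(\U(\fl)/\U(\fl)\fm_0\bigr)^{\fm_0}
\]
is finite-dimensional and supercommutative. We view $S(\fa)\otimes R$ as the algebra of $R$-valued polynomials on $\fa^*$.

Let $\Sigma\supset\Sigma_0$ be the sets of roots of $\fa$ in $\fg$ and $\fg_0$. For $\alpha\in\Sigma$, put $\Sigma_\alpha=\Sigma\cap\C\alpha$ and $q_\alpha=\frac14\sum_{\gamma\in\Sigma_\alpha}\dim\fg_\gamma$, and let $A_\alpha\in\fa$ be the function $\ip\cdot\alpha$. If $\ip\alpha\alpha\ne0$, put $t_\alpha=A_\gamma/\ip\gamma\gamma$, where $\gamma$ is a longest root in $\Sigma_\alpha$.

Finally, for $d\in\{1,2\}$ write $F^\sharp(u)=F(u)$ if $d=1$, and $F^\sharp(u)=F(u+\frac12)F(u-\frac12)$ if $d=2$. Let $R^d_{m,n}$ be the commutative algebra generated by the coefficients of two even monic polynomials $P,Q$ of degrees $2m,2n$, subject to the relation
\begin{equation}\label{eq:PQ}
P(u)Q^\sharp(u)=\Pi(u):=\prod_{j=1}^{m+dn}\Bigl(u^2-\bigl(j-\tfrac{m+dn+d}2\bigr)^2\Bigr).
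\end{equation}

\begin{mainthm}
For every reductive symmetric superpair, there is a short exact sequence
\[
0\longrightarrow(\U(\fg)\fk)^\fk\longrightarrow\U(\fg)^\fk\overset\Gamma\longrightarrow J(\fa)\longrightarrow0
\]
of algebras. Here, $J(\fa)$ consists of the $f\in S(\fa)\otimes R$ which satisfy, for each $\alpha\in\Sigma$, the applicable one of the following conditions.
\begin{enumerate}
\item[(I)] If $\ip\alpha\alpha=0$, then $A_\alpha^j$ divides $\partial_\alpha^jf$ for $1\le j\le q_\alpha$.
\item[(II)] If $\ip\alpha\alpha\ne0$ and $\Sigma_\alpha\cap\Sigma_0=\varnothing$, then $f(\lambda+j\alpha)=f(\lambda-j\alpha)$ for $\lambda\perp\alpha$ and $1\le j\le q_\alpha$.
\item[(III)] If $\Sigma_\alpha\cap\Sigma_0\ne\varnothing$ and $[\fq,\fg_\gamma]=0$ for all $\gamma\in\Sigma_\alpha$, then $f$ is invariant under the reflection $s_\alpha$ of $\fa^*$.
\item[(IV)] In the remaining case, $\alpha$ determines a factorisation $R=R^d_{m,n}\otimes R'$ and a choice of $F\in\{P,Q\}$ (Lemma \ref{lem:IV}). Then $f$ lies in the algebra generated by $\ker\alpha$, $R'$, and the coefficients of $(u^2-t_\alpha^2)F(u)$.
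\end{enumerate}
In particular, $D(X)^G\cong J(\fa)$ for $X=G/K$ with $K$ connected.
\end{mainthm}

In even type, we have $R=\C$, and (IV) does not occur. The theorem then goes back to Alldridge \cite{A} for strongly reductive pairs, following Sergeev \cite{Se1}, Kac \cite{K3} and Gorelik \cite{Go} in the group case. The closest earlier result is that of Reif, Sahi, Serganova and Sherman \cite[Theorem 1.1]{RSSS}. They treat finite-dimensional indecomposable Kac--Moody superalgebras with an Iwasawa decomposition, by algebraic means, and obtain conditions of the form (II) and (III). Both \cite{A} and \cite{RSSS} rest on the Chevalley restriction theorem in even type \cite{AHZ,RSS}.

Outside even type, the coefficients $R$ cannot be dispensed with: $D(X)^G$ always has zero divisors, and it may have nilpotents (Corollary \ref{cor:zero}). For Kac--Moody superalgebras, we also compute $R$ and $J(\fa)$ in all the cases not covered by \cite{RSSS}; see \ref{par:list}. For general $\fg$, we take $R$ as part of the data. Pairs without an invariant even form are not treated, and for them the statement can fail (Remark \ref{rem:form}).

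The homomorphism $\Gamma$ is defined in Section \ref{s:iwasawa}. In Section \ref{s:parts}, we show that it does not depend on the positive system. The classical argument integrates over $K$, whose volume may vanish in the graded setting. We replace it by an algebraic integration by parts, which needs neither real forms nor any classification. This allows us, in Section \ref{s:hc}, to apply Lepowsky's reduction to rank one \cite{Le} to every root, and we then compute the image in rank one. Appendix \ref{app:res} contains the restriction theorem for arbitrary type. Appendix \ref{app:grass} treats the Grassmannians, which are the source of condition (IV).

\section{The Iwasawa decomposition}\label{s:iwasawa}

\subsection{The centraliser of a Cartan subspace}

\begin{definition}\label{def:red}
Let $\theta$ be an even involutive automorphism of a finite-dimensional complex Lie superalgebra $\fg$, with eigenspaces $\fk$ and $\fp$. We call $(\fg,\fk,\theta)$ \emph{reductive} if $\fg$ is a semi-simple $\fg_0$-module and has a non-degenerate even supersymmetric form $b$ which is invariant under $\fg$ and $\theta$. (The further requirement $\fz(\fg)\subset\fg_0$ of \cite{A} is not needed.)

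We fix these data and a Cartan subspace $\fa$, that is, an Abelian subspace of semi-simple elements of $\fp_0$ which is its own centraliser in $\fp_0$. The \emph{rank} is $\dim\fa$. We write $\fc=\fm\oplus\fa\oplus\fq$ for the centraliser of $\fa$ in $\fg$.
\end{definition}

\begin{para}\label{par:N}
For a $\theta$-stable graded subalgebra $\fh$, let
\[
N_\fh=\U(\fh)/\U(\fh)(\fh\cap\fk),\qquad D(\fh)=N_\fh^{\fh\cap\fk}.
\]
Supersymmetrisation $\beta:S(\fp)\to N_\fg$ is an isomorphism of filtered $\fk$-modules. Hence $D(\fg)=\U(\fg)^\fk/(\U(\fg)\fk)^\fk$ and $\gr D(\fg)=S(\fp)^\fk$. This algebra is $D(X)^G$, and it acts on $N_\fg$ from the right by $\fg$-endomorphisms. Each of its elements has a unique representative in $\beta(S(\fp)^\fk)$. On these representatives, the antipode $u\mapsto u^\top$ agrees with $\theta$.
\end{para}

\begin{lemma}\label{lem:R}
The $\fm$-module $N_\fc$ is semi-simple, and $D(\fc)=S(\fa)\otimes R$. The algebra $R=D(\fl)$ is finite-dimensional and supercommutative, and $R=\C$ if and only if $\fq=0$.
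\end{lemma}

\begin{proof}
We have $[\fm_1,\fq]\subset\fa$ and $b([\fm_1,\fq],\fa)=0$. So $\fm_1$ acts trivially on $N_\fc\cong S(\fa\oplus\fq)$, while $\fm_0$, being reductive in $\fg$, acts semi-simply. As $\fa$ is central in $\fc$, we get $D(\fc)=S(\fa)\otimes R$. If $\fq\ne0$, then $b$ gives a non-zero element of degree two in $\gr R=\Lambda(\fq)^{\fm_0}$.

For supercommutativity, we use the standard argument (\emph{cf.}~\cite{D}). Projection onto the $\fm_0$-invariants of $\U(\fl)$ shows that $(\U(\fl)\fm_0)^{\fm_0}=(\fm_0\U(\fl))^{\fm_0}$. Thus $u\mapsto\theta(u^\top)$ induces an anti-automorphism of $R$, which is the identity by \ref{par:N}.
\end{proof}

\subsection{Restricted roots and the Harish-Chandra homomorphism}

\begin{para}
We have $\fg=\fc\oplus\bigoplus_{\alpha\in\Sigma}\fg_\alpha$ and $\theta\fg_\alpha=\fg_{-\alpha}$, and $b$ pairs $\fg_\alpha$ with $\fg_{-\alpha}$. The form on $\fa^*$ dual to $b$ is denoted $\ip\cdot\cdot$. The roots in $\Sigma_0$ are anisotropic, since $b$ is a non-zero multiple of the Killing form on each minimal $\theta$-stable ideal of $[\fg_0,\fg_0]$. Let $W_0$ be their Weyl group, and $K_0\subset\mathrm{GL}(\fg)$ the analytic subgroup generated by $\ad\fk_0$.

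For $h\in\fa$, set
\[
\fg^h=\fc\oplus\bigoplus_{\re\alpha(h)=0}\fg_\alpha,\qquad\fn_h=\bigoplus_{\re\alpha(h)>0}\fg_\alpha .
\]
The even part of $\fg^h$ is a Levi subalgebra of $\fg_0$, so $\fg^h$ is again a reductive pair, with Cartan subspace $\fa$. Since $\theta\fn_h=\fn_{-h}$, we have
\begin{equation}\label{eq:iwasawa}
\fg=\fk\oplus(\fp\cap\fg^h)\oplus\fn_h .
\end{equation}
We call $h$ \emph{generic} if $\fg^h=\fc$. Then \eqref{eq:iwasawa} reads $\fg=\fk\oplus\fa\oplus\fq\oplus\fn_h$.
\end{para}

\begin{para}\label{par:gamma}
By \eqref{eq:iwasawa} and the Poincar\'e--Birkhoff--Witt theorem, $N_\fg/\fn_hN_\fg=N_{\fg^h}$. Passing to this quotient defines an algebra homomorphism $D(\fg)\to D(\fg^h)$. The character $\rho_h=\frac12\str_{\fn_h}\ad$ of $\fg^h$ satisfies $\rho_h\circ\theta=-\rho_h$, because $\fn_{-h}\cong\fn_h^*$. So $x\mapsto x+\rho_h(x)$ induces an automorphism of $D(\fg^h)$. We denote the composite by
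\[
\Gamma_h:D(\fg)\to D(\fg^h).
\]
For generic $h$, this is the \emph{Harish-Chandra homomorphism} into $S(\fa)\otimes R$. If $h'$ is generic and close to an arbitrary $h$, then the definitions give
\begin{equation}\label{eq:trans}
\Gamma_{h'}=\Gamma^{\fg^h}_{h'}\circ\Gamma_h ,
\end{equation}
where the superscript indicates the pair for which the map is formed.
\end{para}

\section{Integration by parts}\label{s:parts}

\begin{proposition}\label{prop:indep}
The map $\Gamma=\Gamma_h$ is the same for all generic $h$. Its image is fixed pointwise by the normaliser $N_{K_0}(\fa)$.
\end{proposition}

For Kac--Moody pairs of even type, this is shown in \cite{RSSS} by means of the list of pairs of rank one. We deduce it from two lemmata.

\subsection{A divergence formula}

\begin{para}
Fix a generic $h$, and write $\fn=\fn_h$, $\rho=\rho_h$, $\fr=\fc\oplus\fn$. Then $\fg=\fk+\fr$ and $\fk\cap\fr=\fm$. Extend $\rho$ to $\fr$ by zero on $\fn$. Since $\fg/\fr\cong\fn^*$, we have $\str_{\fg/\fr}\ad x=-2\rho(x)$ for $x\in\fr$.

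For a $\fc$-module $E$, let $I(E)=\Hom_{\U(\fr)}(\U(\fg),E)$ be the coinduced $\fg$-module, where $\fn$ acts trivially on $E$. Evaluation at $1$ is an $\fr$-equivariant map $\ev:I(E)\to E$. It restricts to a bijection $I(E)^\fk\to E^\fm$, since $N_\fg=\U(\fr)/\U(\fr)\fm$. If $E=E_1\otimes\C_\rho$, then by construction
\begin{equation}\label{eq:eigen}
\ev(Dv)=\Gamma_h(D)\ev(v)\quad\text{in }E_1,\qquad D\in\U(\fg)^\fk,\ v\in I(E)^\fk .
\end{equation}
Put $I=I(\C_{2\rho})$, and let $\act:\fg\otimes I\to I$ be the action map.
\end{para}

\begin{lemma}\label{lem:div}
We have $\ev(\act\tau)=0$ for all $\tau\in(\fg\otimes I)^\fk$.
\end{lemma}

\begin{proof}
For reasons of parity, we may assume that $\tau$ is even. Write $\tau=\sum e_i\otimes f_i$ in a homogeneous basis of $\fg$, and let $z=\sum\ev(f_i)e_i\in\fg_0$. Define an even endomorphism of $\fg$ by
\[
T(x)=\sum\nolimits_i(-1)^{|x||e_i|}\ev(xf_i)\,e_i .
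\]
Then $\ev(\act\tau)=\str T$. The equivariance of $\ev$ and the invariance of $\tau$ give
\begin{equation}\label{eq:T}
T(x)=2\rho(x)z\quad(x\in\fr),\qquad T(y)=[z,y]\quad(y\in\fk).
\end{equation}
In particular, $[z,\fm]=0$. Conversely, \eqref{eq:T} defines a map $T_z$ for any $z\in\fg_0$ commuting with $\fm$, and $T_z$ is linear in $z$. The decomposition \eqref{eq:iwasawa} is $\fm$-stable, so we may assume that $z\in\fk$ or $z\in\fr$.

If $z\in\fk$, then $T_z$ maps into $\fk$. Hence $\str T_z=\str_\fk\ad z$, which vanishes as $b$ is non-degenerate on $\fk$. If $z\in\fr$, then $T_z$ preserves $\fr$, where it has supertrace $2\rho(z)$. On $\fg/\fr$, it induces $\ad z$, of supertrace $-2\rho(z)$.
\end{proof}

\subsection{Change of the positive system}

\begin{lemma}\label{lem:opp}
For generic $h$, we have $\Gamma_h=\Gamma_{-h}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an $\fm$-invariant linear form on $N_\fc$. Set $E=N_\fc\otimes\C_\rho$ and $E'=N_\fc^*\otimes\C_\rho$, and let $v\in I(E)^\fk$, $v'\in I(E')^\fk$ satisfy $\ev(v)=1$, $\ev(v')=\varphi$. The pairing $E'\otimes E\to\C_{2\rho}$ induces a $\fg$-equivariant product $I(E')\otimes I(E)\to I$, compatible with $\ev$.

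Let $D\in\beta(S^k(\fp)^\fk)$. It is the image of a $\fk$-invariant tensor $\sum x_1\otimes\dots\otimes x_k$. Omitting the signs dictated by the Koszul rule, put
\begin{align*}
a_j&=\sum(x_1\cdots x_j)^\top v'\cdot(x_{j+1}\cdots x_kv)\in I,\\
\tau_j&=\sum x_j\otimes\bigl((x_1\cdots x_{j-1})^\top v'\cdot(x_{j+1}\cdots x_kv)\bigr)\in\fg\otimes I .
\end{align*}
Each $\tau_j$ is the image of that tensor under a $\fk$-equivariant map, so it is invariant. The Leibniz rule gives $\act\tau_j=a_{j-1}-a_j$. Thus $\ev(a_0)=\ev(a_k)$, by Lemma \ref{lem:div}.

Represent $\Gamma_h(D^\top)$ by an element of $\beta(S(\fa\oplus\fq)^\fm)$. By \eqref{eq:eigen} and \ref{par:N}, the last equation says that
\[
\varphi(\Gamma_h(D))=\varphi\bigl(\Gamma_h(D^\top)^\top\bigr)=\varphi\bigl(\theta\,\Gamma_h(\theta D)\bigr).
\]
By Lemma \ref{lem:R}, the forms $\varphi$ separate the points of $N_\fc^\fm$. Hence $\Gamma_h=\theta\circ\Gamma_h\circ\theta$, and this equals $\Gamma_{-h}$ by transport of structure.
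\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
Any two generic elements can be joined by a path crossing the real hyperplanes $\{\re\alpha=0\}$ one at a time. At a crossing point $h$, the roots of $\fg^h$ lie on a single real line. So the two sides induce opposite positive systems for $\fg^h$, and \eqref{eq:trans} together with Lemma \ref{lem:opp} for $\fg^h$ gives the first claim. The second follows, since $k\circ\Gamma_h=\Gamma_{kh}\circ k$ for $k\in N_{K_0}(\fa)$, and $K_0$ acts trivially on $D(\fg)$.
\end{proof}

\section{The Harish-Chandra isomorphism}\label{s:hc}

\subsection{Reduction to rank one}

\begin{para}
For $\alpha\in\Sigma$, let $\fg^\alpha=\fc\oplus\bigoplus_{\gamma\in\Sigma_\alpha}\fg_\gamma$. It equals $\fg^h$ for a suitable $h\in\ker\alpha$. Let $J_\alpha\subset S(\fa)\otimes R$ be the image of its Harish-Chandra homomorphism.

The orthogonal projection $\fp\to\fa\oplus\fq$ induces the \emph{restriction map} $S(\fp)^\fk\to S(\fa)\otimes\Lambda(\fq)^{\fm_0}$. We denote its image by $\mathcal I$, and the corresponding image for $\fg^\alpha$ by $\mathcal I_\alpha$. An empty intersection below means the whole ambient algebra. The following is proved in Appendix \ref{app:res}.
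\end{para}

\begin{proposition}\label{prop:res}
The restriction map is injective, and $\mathcal I=\bigcap_{\alpha\in\Sigma}\mathcal I_\alpha$.
\end{proposition}

\begin{proposition}\label{prop:red}
The map $\Gamma$ is injective on $D(\fg)$. Its image is $\bigcap_{\alpha\in\Sigma}J_\alpha$, and the associated graded algebra of the image is $\mathcal I$.
\end{proposition}

\begin{proof}
The orthogonal complement of $\fa\oplus\fq$ in $\fp$ is $(1-\theta)\fn\subset\fn\oplus\fk$. Hence $\gr\Gamma$ is the restriction map. By Proposition \ref{prop:res}, $\Gamma$ is injective, $\gr\Gamma(D(\fg))=\mathcal I$, and likewise $\gr J_\alpha=\mathcal I_\alpha$. By Proposition \ref{prop:indep} and \eqref{eq:trans}, we have $\Gamma(D(\fg))\subset J_\alpha$ for every $\alpha$. The inclusion $\Gamma(D(\fg))\subset\bigcap J_\alpha$ is an equality, because
\[
\gr\bigcap J_\alpha\subset\bigcap\mathcal I_\alpha=\mathcal I=\gr\Gamma(D(\fg)).\qedhere
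\]
\end{proof}

It remains to compute $J_\alpha$. In the next two subsections, we assume that $\fg=\fg^\alpha$.

\subsection{Odd roots}

\begin{lemma}\label{lem:odd}
If $\Sigma_\alpha\cap\Sigma_0=\varnothing$, then $J_\alpha$ is given by \textup{(I)} or \textup{(II)}, according as $\alpha$ is isotropic or not.
\end{lemma}

The bracket relations in the proof are those of \cite[\S4.2]{A}, and the recursion is a filtered version of the one in \cite[\S3]{RSS}.

\begin{proof}
All root spaces are odd. So they commute with $\fc_1$, and $[\fg_\gamma,\fg_{\gamma'}]=0$ unless $\gamma+\gamma'=0$. For a positive root $\gamma$, the form $\omega(x,x')=b(x,\theta x')$ on $\fg_\gamma$ is symplectic. Write $\dim\fg_\gamma=2n_\gamma$, so that $\sum n_\gamma=q_\alpha$ and $\rho=-\sum n_\gamma\gamma$. Pairing with $\fa$ and applying $\theta$, we find
\[
[\theta x,x']=-\omega(x,x')A_\gamma+\mu(x,x'),\qquad x,x'\in\fg_\gamma,
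\]
where $\mu$ is symmetric, with values in $\fm_0$. Thus $A_\gamma$ and $\mu(x,x')$ lie in $[\fg_{-\gamma},\fg_\gamma]$, and so commute with $\fq$ and with $\fg_{\gamma'}$ for $\gamma'\ne\pm\gamma$. In particular, $\mu$ acts trivially on $N_\fc$, and $\Sigma=\{\pm\alpha\}$ if $\alpha$ is anisotropic.

Let $c=\ip\gamma\gamma$. Since $\fn$ is Abelian, $[[\theta x,x'],x'']$ is skew in $x',x''\in\fg_\gamma$. It follows that
\[
[\mu(x,x'),x'']=c\,\bigl(\omega(x,x'')x'+\omega(x',x'')x\bigr),
\]
for the difference of the two sides is symmetric in $x,x'$ and skew in $x',x''$.

We have $N_\fg=\Lambda(\fn)\otimes N_\fc$, and $\fk$ is spanned by $\fm$ and the elements $x+\theta x$. Put $T_\gamma f(\lambda)=f(\lambda+2\gamma)$. For $x\in\fg_\gamma$ and $f\in N_\fc$, the relation $\theta x\cdot1=-x\cdot1$ gives $\theta x\cdot f=-xT_\gamma f$. Hence
\begin{equation}\label{eq:y}
(x+\theta x)\,wf=[\theta x,w]f+xw(1-T_\gamma)f,\qquad w\in\Lambda(\fn).
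\end{equation}
The first term is $S(\fa)$-linear in $f$. So \eqref{eq:y} also makes sense for $f$ with coefficients in the field $\C(\fa^*)$. Up to a term with constant coefficients, the first term is $-(\iota_xw)A_\gamma f$, where $\iota_x$ is contraction with $\omega(x,\cdot)$. These operators are jointly injective in each positive exterior degree. Therefore, an element killed by all $x+\theta x$ is determined by its component in exterior degree $0$, even if rational coefficients are allowed.

We now exhibit such elements. Choose a basis of $\fg_\gamma$ consisting of symplectic pairs $x_i,\tilde x_i$ with $\omega(x_i,\tilde x_i)=1$. Then $X_\gamma=\sum x_i\tilde x_i$ commutes with $\fm$, and the relations above give
\[
[\theta x,X_\gamma]\equiv x\bigl(A_\gamma+(n_\gamma+1)c\bigr)
\]
modulo left multiples of the values of $\mu$. For a multi-index $j=(j_\gamma)$ with $0\le j_\gamma\le n_\gamma$, let $X^j=\prod X_\gamma^{j_\gamma}$. Using $[A_\gamma,X_\gamma]=2cX_\gamma$, we obtain
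\[
[\theta x,X^j]f=j_\gamma\,xX^{j-e_\gamma}\bigl(A_\gamma+(n_\gamma+j_\gamma)c\bigr)f .
\]
Since $xX_\gamma^{n_\gamma}=0$, the element $\sum_jX^jf_j/j!$ is killed by all $x+\theta x$ provided that
\[
\bigl(A_\gamma+(n_\gamma+j_\gamma)c\bigr)f_j=(T_\gamma-1)f_{j-e_\gamma}\qquad(j_\gamma\ge1).
\]
In terms of $\phi_j(\lambda)=f_j(\lambda+\rho-\sum j_\gamma\gamma)$, this reads $\phi_j=\nabla_\gamma\phi_{j-e_\gamma}$, where
\[
\nabla_\gamma\phi(\lambda)=\frac{\phi(\lambda+\gamma)-\phi(\lambda-\gamma)}{\ip\lambda\gamma}.
\]
The $\nabla_\gamma$ commute, and they preserve $R$-valued functions. By the uniqueness just noted, $\phi\in S(\fa)\otimes R$ lies in $J_\alpha$ if and only if $\prod\nabla_\gamma^{j_\gamma}\phi$ is polynomial for all $j$.

If $\alpha$ is isotropic, then $\partial_\alpha$ commutes with $A_\alpha$, and $\nabla_\gamma$ is $A_\alpha^{-1}\partial_\alpha$ times an invertible power series in $\partial_\alpha$. This gives (I).

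Otherwise, take $\gamma=\alpha$ and $t=t_\alpha$. The operator $\nabla_\alpha$ preserves polynomials even in $t$. The polynomials $p_k=\prod_{i=-k}^k(t-i)$ form a basis of the odd ones. We have $c\nabla_\alpha p_k=2(2k+1)p_{k-1}$ for $k\ge1$, and $c\nabla_\alpha p_0=2/t$. So the condition is that the odd part of $\phi$ involve only the $p_k$ with $k\ge q_\alpha$. This is (II).
\end{proof}

\begin{remark}
Condition (II) agrees with \cite{RSSS}. For $q=q_\alpha\ge2$, it differs from the algebra $\C[t^2-q^2,(t-q)(t^2-q^2)^q]$ given in the preprint of \cite{A}. Conditions of this shape also occur for Baker--Akhiezer functions \cite{Ch}.
\end{remark}

\subsection{Even roots}

\begin{lemma}\label{lem:III}
If $\Sigma_\alpha\cap\Sigma_0\ne\varnothing$ and $\fq$ commutes with all root spaces, then $J_\alpha$ is given by \textup{(III)}.
\end{lemma}

\begin{proof}
The reflection $s_\alpha$ has a representative in $\exp(\fk_0\cap(\fg_\gamma+\fg_{-\gamma}))$ for some $\gamma\in\Sigma_0$. It acts trivially on $\fq$, so (III) is necessary by Proposition \ref{prop:indep}. On the other hand, $\gr J_\alpha=\mathcal I_\alpha$ contains $\ker\alpha$ and $\Lambda(\fq)^{\fm_0}$, as these are $\fk$-invariant. It also contains the restriction of the Casimir element in $S^2(\fp)$, and hence $A_\alpha^2$. These elements generate the associated graded of the algebra defined by (III).
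\end{proof}

\begin{para}\label{par:class}
For the last case, we need two classification results.

First \cite{K1}, a simple Lie superalgebra which is semi-simple over its even part and has a non-degenerate invariant even form is a Lie algebra or basic classical. Its derivations are inner, except for $\psl(n|n)$. There the outer derivations are even, and $\Der\psl(n|n)=\mathfrak{pgl}(n|n)$ for $n\ge3$.

Second (\cite{Sa}, and the table in \cite[\S5]{Sh}), a reductive pair with $\fg$ basic classical which is not of even type is one of the following:
\begin{enumerate}
\item[(a)] a Grassmannian pair as in \ref{par:grass}, or its $\fsl$ or $\psl$ version;
\item[(b)] the pair $(G(3),\osp(3|2)\times\fsl(2))$, of rank two;
\item[(c)] a pair $(\fg,\fg_0)$ with $\fg$ exceptional, of rank zero.
\end{enumerate}
\end{para}

\begin{lemma}\label{lem:IV}
Suppose that $\Sigma_\alpha\cap\Sigma_0\ne\varnothing$ and that $\fq$ does not commute with all root spaces. Let $\fs$ be the subalgebra generated by the root spaces. Then $\fs/\fz(\fs)$ is the simple subquotient of a Grassmannian pair with parameters $d,m,n$ and $r_0+r_1=1$. Moreover, $R=R^d_{m,n}\otimes R'$, where $R'$ is the image of $\Lambda(\fq\cap\fs^\perp)^{\fm_0}$ under $\beta$. The algebra $J_\alpha$ is given by \textup{(IV)}, with $F=P$ if $r_0=1$, and $F=Q$ if $r_1=1$.
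\end{lemma}

\begin{proof}
The subalgebra $\fs$ is a $\theta$-stable ideal. If $x\in\fg_\gamma$ and $y\in\fg_{-\gamma}$ have the same parity, then $[x,y]-\theta[x,y]=2b(x,y)A_\gamma$. So $A_\alpha\in\fs$. As $\alpha$ is anisotropic, $\fs$ is perfect, and any graded ideal of $\fs$ is the sum of its intersections with $\fc$ and the root spaces. If such an ideal is $\theta$-stable and meets a root space, then it contains $A_\alpha$ and equals $\fs$. If it lies in $\fc$, then it commutes with all root spaces, and is central.

Let $\fz=\fs^\perp$. By the invariance of $b$, this is the centraliser of $\fs$. It is also the kernel of the action of $\fg$ on $\bar\fs=\fs/(\fs\cap\fz)$. We have shown that $\bar\fs$ is simple, or the product of two simple ideals exchanged by $\theta$. It is a reductive pair, with Cartan subspace $\C A_\alpha$ because $\fs\perp\ker\alpha$.

By assumption, $\fq$ acts non-trivially on $\bar\fs$. Odd derivations being inner, $\bar\fs$ is not of even type. This rules out products, since a Cartan subalgebra of the even part of a basic classical superalgebra has even centraliser. By \ref{par:class}, $\bar\fs$ comes from a Grassmannian pair $(\tilde\fg,\tilde\fk)$ of rank one, and $\Der\bar\fs=\tilde\fg/\fz(\tilde\fg)$. In particular, $\theta$ acts trivially on $\fg/(\fs+\fz)\subset\Der\bar\fs/\bar\fs$. Hence $\fs\cap\fz=(\fs+\fz)^\perp$ lies in $\fk$, and
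\[
\fp=(\fp\cap\fs)\oplus(\fp\cap\fz),\qquad N_\fg=N_\fs\otimes N_\fz,\qquad N_\fc=N_{\fc\cap\fs}\otimes N_\fz .
\]

Now $\fk=(\fk\cap\fs)+\fm$ acts on $N_\fs=N_{\tilde\fg}$ through $\tilde\fk$. By Remark \ref{rem:sl}, the $(\fk\cap\fs)$-invariants in $N_\fs$ are already $\tilde\fk$-invariant. Similarly, the $(\fm\cap\fs)$-invariants in $N_{\fc\cap\fs}$ are $\fm$-invariant. So Proposition \ref{prop:grass} gives
\[
D(\fg)=D(\tilde\fg)\otimes N_\fz^\fm,\qquad D(\fc)=R^d_{m,n}[t_\alpha]\otimes N_\fz^\fm,\qquad N_\fz^\fm=S(\ker\alpha)\otimes R' .
\]
As $\fz$ commutes with $\fn$, we have $\Gamma=\Gamma^{\tilde\fg}\otimes\mathrm{id}$. By the same proposition, the image of $\Gamma^{\tilde\fg}$ is generated by the coefficients of $(u^2-t_\alpha^2)P$ if $r_0=1$. If $r_1=1$, it is generated by those of
\[
P/(u^2-t_\alpha^2)^\sharp=\Pi/\bigl((u^2-t_\alpha^2)Q\bigr)^\sharp .
\]
By triangularity, these generate the same algebra as the coefficients of $(u^2-t_\alpha^2)Q$.
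\end{proof}

\subsection{The Harish-Chandra isomorphism}

We return to an arbitrary reductive pair. The following is the theorem stated in the introduction.

\begin{theorem}\label{th:hc}
The map $\Gamma$ is an isomorphism of filtered algebras $D(\fg)\to J(\fa)$, and $\gr J(\fa)=\mathcal I$.
\end{theorem}

\begin{proof}
By Lemmata \ref{lem:odd}, \ref{lem:III} and \ref{lem:IV}, we have $J(\fa)=\bigcap_\alpha J_\alpha$. Now apply Proposition \ref{prop:red}.
\end{proof}

\begin{corollary}\label{cor:zero}
The algebra $D(\fg)$ is supercommutative. It is reduced if and only if $R$ is. It has no zero divisors if and only if the pair is of even type.
\end{corollary}

\begin{proof}
In view of Lemma \ref{lem:R}, it suffices to find $0\ne\Delta\in S(\fa)$ with $\Delta R\subset J(\fa)$. In the four cases, put respectively
\[
\Delta_\alpha=A_\alpha^{q_\alpha},\qquad\prod_{j=1}^{q_\alpha}(t_\alpha^2-j^2),\qquad1,\qquad(\Pi\,\Pi^\sharp)(t_\alpha).
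\]
Any non-zero $W_0$-invariant $\Delta$ divisible by all $\Delta_\alpha$ will do. This is clear for (I)--(III).

For (IV), write $t=t_\alpha$, and let $B$ be the algebra generated by the coefficients of $(u^2-t^2)F$. Then $B[t^2]=R^d_{m,n}[t^2]$. By \eqref{eq:PQ}, $\Pi\,\Pi^\sharp=FH$ for an even polynomial $H$ over $R^d_{m,n}$. The coefficient of $u^{-2k-2}$ in
\[
\Pi\,\Pi^\sharp/\bigl((u^2-t^2)F\bigr)=H(u)/(u^2-t^2)
\]
is $H(t)t^{2k}$, and it lies in $B$. Hence $\Delta_\alpha R^d_{m,n}[t^2]\subset H(t)B[t^2]\subset B$.
\end{proof}

\begin{para}\label{par:list}
Let us go through the list in \ref{par:class}. In case (a), Proposition \ref{prop:grass} gives a presentation of $R$ and generators of $J(\fa)$. For instance, $R^1_{1,1}\cong\C[\varepsilon]/(\varepsilon^2)$, so nilpotents do occur. Case (c) is settled by Proposition \ref{prop:exc}.

In case (b), $\fa$ is a Cartan subalgebra of $G_2$, and $\fl=\osp(1|2)$. So $R=R^2_{1,1}=\C\times\C$, where $P=u^2-\frac94$ in the first factor and $P=u^2-\frac14$ in the second. Long roots are of type (III). Short roots are of type (IV), with $\fs=\osp(3|2)$ and $F=P$. The coefficients of $(u^2-t^2)P$ generate the pairs $(f_0,f_1)$ of even polynomials in $t$ with $f_0(\frac12)=f_1(\frac32)$. Therefore $J(\fa)$ consists of the pairs of $W(G_2)$-invariant polynomials such that
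\[
f_0(\lambda+\tfrac12\alpha)=f_1(\lambda+\tfrac32\alpha)\qquad\text{for all short roots }\alpha\text{ and all }\lambda\perp\alpha .
\]
\end{para}

\begin{remark}\label{rem:form}
The form $b$ cannot be omitted from the hypotheses. Let $\fg=\gl(1|1)$, and let $\theta$ exchange the two basis vectors. Then $\fa=\C(E_{11}-E_{22})$ and $\fq=0$. The element $E_{12}-E_{21}\in\fp$ is $\fk$-invariant, but it lies in $\fn+\fk$. So $\Gamma$ is not injective on $D(\fg)$.
\end{remark}

\appendix

\section{The restriction theorem}\label{app:res}

We prove Proposition \ref{prop:res} by extension across codimension two, in the manner of Luna and Richardson \cite{LR}.

\begin{para}
Using $b$, we identify $S(\fp)$ with the polynomial superfunctions on $\fp$. The restriction map then restricts functions to $\fa\oplus\fq$. A local holomorphic superfunction on $\fp$ is called \emph{invariant} if it is killed by the vector fields of $\fk$.

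We use the following results of Kostant and Rallis \cite{KR}. The fibres of the quotient map $\pi:\fp_0\to\fa/W_0$ all have the same dimension. The semi-simple part of any $y\in\fp_0$ lies in the closure of $K_0y$, and is conjugate to a point of $\fa$ in the fibre of $y$. The group $N_{K_0}(\fa)$ is generated by $Z_{K_0}(\fa)$ and by representatives in $\exp(\fk_0\cap\fg^\alpha)$ of the reflections $s_\alpha$, $\alpha\in\Sigma_0$.
\end{para}

\begin{lemma}\label{lem:slice}
Let $x\in\fa$, and let $\fk_x,\fp_x$ be its centralisers in $\fk,\fp$. Restriction is a bijection from the germs at $x$ of invariant superfunctions on $\fp$ to the germs at $x$ of $\fk_x$-invariant superfunctions on $\fp_x$.
\end{lemma}

\begin{proof}
Let $\fk'=\fk\cap[x,\fg]$. Then $\fk=\fk'\oplus\fk_x$, and $\ad x$ maps $\fk'$ bijectively onto a complement of $\fp_x$ in $\fp$. So
\[
\psi:\fk'\times\fp_x\to\fp,\qquad(y,\xi)\mapsto e^{\ad y}\xi,
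\]
is a local isomorphism of complex supermanifolds at $(0,x)$. An invariant germ $f$ satisfies $\psi^*f=\mathrm{pr}_2^*(f|_{\fp_x})$, whence injectivity.

Conversely, given a $\fk_x$-invariant germ $\phi$, define $f$ by $\psi^*f=\mathrm{pr}_2^*\phi$. Let $K$ and $K_x$ be the local supergroups of $\fk$ and $\fk_x$. Since $K=\exp(\fk')K_x$, the pull-back of $f$ along the action map $K\times\fp_x\to\fp$ is $\mathrm{pr}_2^*\phi$. This is invariant under left translations, and the action map is a submersion at $(1,x)$. So $f$ is invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
Let $\fa'$ be the complement of the hyperplanes $\ker\alpha$ in $\fa$. For $x\in\fa'$, we have $\fp_x=\fa\oplus\fq$, so the lemma gives injectivity. The inclusion $\mathcal I\subset\bigcap\mathcal I_\alpha$ is clear.

Let $\phi\in\bigcap\mathcal I_\alpha$. The centraliser of $\fa$ in the analytic group generated by $\ad\fg_0$ is connected, with Lie algebra $\ad(\fm_0\oplus\fa)$. Hence $Z_{K_0}(\fa)$ fixes $\phi$. The representatives of the $s_\alpha$ also fix $\phi$, since $\phi\in\mathcal I_\alpha$. So $\phi$ is $N_{K_0}(\fa)$-invariant.

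The set $\Omega=K_0\fa'=\pi^{-1}\pi(\fa')$ is the complement of a hypersurface in $\fp_0$, or all of $\fp_0$. For $x\in\fa'$, let $f_x$ be the invariant germ restricting to $\phi$, and put $f_{kx}=k\cdot f_x$ for $k\in K_0$. This is well defined, because an element of $K_0$ carrying one point of $\fa'$ to another normalises $\fa$. By the uniqueness in the lemma, the germs patch together to a $K_0$-invariant and $\fk$-invariant superfunction $f$ over $\Omega$.

Suppose that $x\in\fa$ lies on exactly one of the hyperplanes, say $\ker\alpha$. Its centraliser is $\fg^\alpha$. As $\phi\in\mathcal I_\alpha$, the lemma yields an invariant superfunction over a ball $O\subset\fp_0$ about $x$ which restricts to $\phi$. It agrees with $f$ near the points of $O\cap\fa'$, and hence on the connected set $O\cap\Omega$. So $f$ extends over $K_0O$, which contains all points whose semi-simple part is conjugate to $x$.

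Thus $f$ extends to the complement of $\pi^{-1}\pi(Z)$, where $Z$ is the union of the intersections of two distinct hyperplanes. The set $\pi^{-1}\pi(Z)$ has codimension at least two. By Hartogs' theorem, applied to the coefficients in $\Lambda(\fp_1^*)$, $f$ is entire. Its Taylor polynomials at $0$ are invariant, and those of large order restrict to $\phi$.
\end{proof}

\section{Grassmannians and the exceptional pairs of rank zero}\label{app:grass}

\subsection{Grassmannian pairs}

\begin{para}\label{par:grass}
Let $U=V\oplus W$ be a super-vector space. Put $\fg(U)=\gl(U)$ if $d=1$. If $d=2$, put $\fg(U)=\osp(U)$, with $V\perp W$. Let $\theta$ be conjugation by $1_V\oplus-1_W$, and let
\[
r_0=\min(\dim V_0,\dim W_0),\qquad dr_1=\min(\dim V_1,\dim W_1).
\]
There is a Cartan subspace with a basis $H_1,\dots,H_{r_0},H'_1,\dots,H'_{r_1}$. These elements have the eigenvalues $\pm1$ on independent subspaces of dimension $2|0$ and $0|2d$, respectively, and they vanish on a common complement $U'$ of the sum of these subspaces. We set $x_i=\frac d2H_i$ and $y_j=\frac12H'_j$. The centraliser $\fc$ is
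\[
\gl(1)^{2r_0+2r_1}\times\gl(U')\quad(d=1),\qquad\gl(1)^{r_0}\times\gl(2)^{r_1}\times\osp(U')\quad(d=2).
\]
The pair is of even type exactly when $U'$ lies in $V$ or in $W$. Otherwise, we may assume that $U'_0\subset W$ and $U'_1\subset V$, with $\dim U'=m|dn$ and $m,n\ge1$. We then speak of a \emph{Grassmannian pair}. In this case $\fq=\fg(U')_1$ and $R=D(\fg(U'))$. In rank one, the single element $x_1$ or $y_1$ is $\pm t_\alpha$.
\end{para}

\begin{remark}\label{rem:sl}
For $d=1$ and positive rank, replacing $\gl(U)$ by $\fsl(U)$ or its simple quotient changes neither $D(\fg)$ nor $D(\fc)$. Indeed, the projection $e$ onto the image of $H_1$ (or $H_1'$) lies in $\fm$, centralises $\fc$, and has non-zero supertrace. If $f\in S(\fp)$ is invariant under $\fk\cap\fsl(U)$, then so is $e\cdot f$, and the latter restricts to zero. Hence $e\cdot f=0$, by Proposition \ref{prop:res} for the simple quotient.
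\end{remark}

\begin{proposition}\label{prop:grass}
For a Grassmannian pair, $R\cong R^d_{m,n}$, and this algebra has dimension $\binom{m+n}m$. The image of $\Gamma$ is generated by the coefficients of the expansion at $u=\infty$ of
\[
P(u)\prod_{i=1}^{r_0}(u^2-x_i^2)\Big/\prod_{j=1}^{r_1}(u^2-y_j^2)^\sharp .
\]
\end{proposition}

We prepare for the proof by studying a series of central elements.

\begin{para}
Let $\xi_i,\eta_j$ be the usual even and odd $\rho$-shifted coordinates of a highest weight of $\fg(U)$, with signs such that $\xi_i=\eta_j$ is an atypicality condition. By \cite{Se1,K3,Go}, there is a series $\hat C_U(u)$ in $u^{-1}$, with coefficients in the centre of $\U(\fg(U))$, which acts on Verma modules by
\[
\prod(u^d-\xi_i^d)\big/\prod(u^d-\eta_j^d).
\]
Let $C_U$ be its quotient by its value on the trivial module. The shifted projection of a central element to $\U(\fc)$ is central, and has the same Harish-Chandra polynomial. Modulo $\fm$, the coordinates on the factors $\gl(1)$ and $\gl(2)$ become $\pm x_i,\pm y_j$ if $d=1$, and $x_i,y_j\pm\frac12$ up to sign if $d=2$. Hence, for any $V$ and $W$,
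\begin{equation}\label{eq:C}
\Gamma(\hat C_U)=\hat C_{U'}\prod(u^2-x_i^2)\big/\prod(u^2-y_j^2)^\sharp .
\end{equation}
\end{para}

\begin{lemma}\label{lem:gen}
For a Grassmannian pair, $\dim R=\binom{m+n}m$, and $D(\fg)$ is generated by the coefficients of $C_U$.
\end{lemma}

\begin{proof}
We use skew Howe duality \cite{Ho}:
\[
\Lambda(\C^m\otimes\C^{dn})=\bigoplus\nolimits_\lambda S_\lambda\C^m\otimes S_{\lambda'}\C^{dn}.
\]
For $d=1$, $\Lambda(\fq)$ is the tensor product of this module with its dual, so there is one invariant for each $\lambda$ in an $m\times n$ rectangle. For $d=2$, a summand has $\mathrm{Sp}(2n)$-invariants exactly when all rows of $\lambda$ are even. It then contains a single line of $\fm_0$-invariants, and this line is fixed by $\mathrm O(m)$. In both cases, the count is $\binom{m+n}m$.

For $d=2$, the components of $\mathrm O(V_0)\times\mathrm O(W_0)$ have representatives which centralise $\fa$ and act on $\fq$ through $\mathrm O(m)$. By the injectivity of restriction, they fix $S(\fp)^\fk$. So in both cases, $S(\fp)^\fk$ is the algebra of invariants of the full supergroup $\mathrm{GL}(V)\times\mathrm{GL}(W)$ or $\mathrm{OSp}(V)\times\mathrm{OSp}(W)$. By the first fundamental theorem \cite{Se2,LZ}, the tensor invariants of each factor are spanned by contractions. Hence $S(\fp)^\fk$ is generated by the functions $X\mapsto\str X^{2k}$ on $\fp$. Up to non-zero scalars, these are symbols of coefficients of $\log C_U$.
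\end{proof}

\begin{lemma}\label{lem:poly}
Let $r_0=r_1=0$, so that $D(\fg)=R$. Put $\rho_i=\frac12(m-dn+2-d)-i$ and
\[
\Pi_+=\prod_{i=1}^m(u^2-\rho_i^2),\qquad\Pi_-=\prod_{i=1-dn}^0(u^2-\rho_i^2).
\]
There are even monic polynomials $P,Q\in R[u]$ of degrees $2m,2n$ such that $C_U=P/\Pi_+=\Pi_-/Q^\sharp$ over $R$.
\end{lemma}

\begin{proof}
The equations $P=\Pi_+C_U$ and $Q^\sharp=\Pi_-/C_U$ define unique monic Laurent series with central coefficients. We must show that the coefficients of odd or negative powers lie in $\U(\fg)\fk$. We first prove this for larger pairs of even type, and then descend.

Add copies of $\C^{d|d}$ to $V$ until $\dim V_0\ge m$. The new pair has $r_0=m$ and $r_1=0$, and its $U'$ lies in $V$. So $\hat C_{U'}$ has scalar image in $D(\fc)$, and by \eqref{eq:C}, $\Gamma(C_U)$ is a scalar series times $\prod(u^2-x_i^2)$. Evaluation at $-\rho$ corresponds to the trivial module, where $C_U=1$. The roots $e_i\pm e_j$, $2e_i$, $e_i$ have superdimensions $2$, $1$, $-2(m+n)$ if $d=1$, and $1$, $0$, $-(m+2n)$ if $d=2$. This gives $x_i(\rho)=\rho_i$. Thus $\Gamma(\Pi_+C_U)=\prod(u^2-x_i^2)$, and the injectivity of $\Gamma$ proves the claim about $P$ for the new pair.

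For $Q$, enlarge $W$ instead, until $\dim W_1\ge dn$. Now $r_0=0$ and $r_1=n$, and the superdimensions are $2$, $1$, $-2(m+n)$ if $d=1$, and $4$, $3$, $-2(m+2n)$ if $d=2$. This gives $-y_j(\rho)=\frac12(m-dn+1)+d(j-1)$ for $d=1$, and $-y_j(\rho)=\frac12(m-2n-3)+2j$ for $d=2$. In both cases, $\prod(u^2-y_j(\rho)^2)^\sharp=\Pi_-$. Hence $\Gamma(Q)=\prod(u^2-y_j^2)$.

To descend, we use the method of Duflo and Serganova \cite{DS}. Let $\fg^+=\fg(U\oplus\C^{d|d})\supset\fg=\fg(U)$, where the new summand is added to $V$ or to $W$. Let $x\in\fg(\C^{d|d})\subset\fk^+$ be a root vector for an isotropic root $\kappa$. Then $x$ centralises $\fg$, and $\fg$ has a $\theta$-stable complement in $\fg^+$ which is free over $\Lambda(x)$. By supersymmetrisation, $\U(\fg)\subset\U(\fg^+)$ and $N_\fg\subset N_{\fg^+}$ also have free complements.

So each central $z\in\U(\fg^+)$ can be written as $z=z_x+[x,w]$, where $z_x\in\U(\fg)$ is unique and $w$ has weight $-\kappa$. The map $z\mapsto z_x$ is a homomorphism of centres. If $z\in\U(\fg^+)\fk^+$, then $z_x\cdot1\in N_\fg\cap xN_{\fg^+}=0$, so $z_x\in\U(\fg)\fk$.

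Finally, order the basis with the new vectors first. Then $\kappa$ is simple, and the Weyl vector of $\fg^+$ restricts to that of $\fg$. If $v$ is the highest weight vector of a Verma module whose weight is orthogonal to $\kappa$, then $xv=0$ and $xwv=0$, so $zv=z_xv$. For such weights, the two new coordinates coincide and cancel from $\hat C$. Hence $z\mapsto z_x$ carries $C_{U\oplus\C^{d|d}}$ to $C_U$, and the claims descend one step at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grass}]
We have $\Pi_+\Pi_-=\Pi$. So Lemmata \ref{lem:gen} and \ref{lem:poly}, applied to $U'$, give a surjection $R^d_{m,n}\to R$.

Write $P=u^{2m}p(u^{-2})$ and $Q=u^{2n}q(u^{-2})$, and give the $k$-th coefficients of $p$ and $q$ degree $k$. The leading terms of \eqref{eq:PQ} say that $pq^d=1$, which implies $p'q+d\,pq'=0$. The latter amounts to $m+n$ homogeneous equations, of degrees $1,\dots,m+n$, in $m+n$ variables of degrees $1,\dots,m$ and $1,\dots,n$. Their only complex solution is $p=q=1$, since they force the polynomial $pq^d$ to be constant. So they form a regular sequence, and
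\[
\dim R^d_{m,n}\le\frac{(m+n)!}{m!\,n!}=\dim R .
\]
Thus $R\cong R^d_{m,n}$. The statement about the image follows from \eqref{eq:C} and Lemmata \ref{lem:gen} and \ref{lem:poly}.
\end{proof}

\subsection{Exceptional pairs of rank zero}

\begin{proposition}\label{prop:exc}
Let $\fk=\fg_0$. Then $D(\fg)=R\cong\C^a\times(\C[\varepsilon]/(\varepsilon^2))^{a'}$, where $(a,a')=(3,1)$ for $\fg=D(2,1;\alpha)\not\cong\osp(4|2)$, and $(a,a')=(4,3)$ for $\fg=G(3)$ and $\fg=F(4)$.
\end{proposition}

\begin{proof}
The module $N_\fg$ is projective among finite-dimensional modules. Its endomorphism algebra $R$ is purely even, hence commutative. So the indecomposable summands $P(L)$ of $N_\fg$ are distinct, and $R=\prod\End P(L)$. If the simple module $L$ is typical, then $P(L)=L$. Otherwise, $L$ occurs exactly twice in $P(L)$ \cite{Ge,M}, so that $\End P(L)=\C[\varepsilon]/(\varepsilon^2)$. It remains to find $\dim R$ and the number of typical summands.

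Write $\fg_0=\fsl(2)\times\fh$ and $\fg_1=\C^2\otimes V$, and let $\delta$ be the highest weight of $\C^2$. Then $\ch N_\fg=\chi^2$, where $\chi=\sum_ke^{(\dim V/2-k)\delta}\ch\Lambda^kV$. For $0\le k<\frac12\dim V+1$, let $c_{k\nu}$ be the multiplicity of the simple $\fh$-module $\nu$ in $\Lambda^kV-\Lambda^{k-2}V$, and put
\[
\lambda_{k\nu}=(\tfrac12\dim V+1-k)\delta+\nu+\rho_\fh .
\]
The product of $\chi$ with the Weyl denominator of $\fg_0$ is $\sum c_{k\nu}\sum_w\mathrm{sgn}(w)e^{w\lambda_{k\nu}}$. By Weyl's integration formula, $\dim R=\sum c_{k\nu}^2$. Moreover, $\ch N_\fg=\sum c_{k\nu}E(\lambda_{k\nu})$, where $E(\lambda)$ is the expression in Kac's formula for typical characters \cite{K2}. Separating central characters, we see that the typical summands correspond to those $\lambda_{k\nu}$ with $c_{k\nu}\ne0$ which are not orthogonal to any isotropic root.

We list $\Lambda^kV-\Lambda^{k-2}V$ for $k=0,1,\dots$, naming modules by their dimensions and printing the typical terms in bold:
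\[
\begin{array}{ll}
D(2,1;\alpha):&\mathbf1;\quad(2,2);\quad\mathbf{(3,1)}+\mathbf{(1,3)}-1\\[2pt]
G(3):&\mathbf1;\quad7;\quad7+\mathbf{14}-1;\quad\mathbf1+27;\quad1+\mathbf{27}-14\\[2pt]
F(4):&\mathbf1;\quad8;\quad7+\mathbf{21}-1;\quad48;\quad1+\mathbf{27}+\mathbf{35}-21 .
\end{array}
\]
So $\dim R=5,10,10$ and $a=3,4,4$, respectively.
\end{proof}

\end{document}
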